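\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[Optimal finiteness theorems]{Optimal finiteness theorems for Riemann surfaces of second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finiteness theorems, Riemann surfaces of second kind, Schwarz lemma, surface bundles, Gromov's Oka principle}
\subjclass[2020]{Primary 30F45; Secondary 32G15, 32Q56, 30F35}

\begin{abstract}
J\"oricke proved that an open Riemann surface $X$ with fundamental group of rank $n$ admits, up to homotopy, at most $3(\frac32e^{24\pi\lambda_7(X)})^n$ irreducible holomorphic mappings to the twice punctured plane, where $\lambda_7(X)$ is an extremal length. We show that, after a change of the numerical factors, $24$ can be replaced by $\frac16$ for all $n\ge2$, and by no smaller number. We also find the optimal exponent for torus bundles and extend the finiteness theorem to bundles with arbitrary hyperbolic fiber.

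If $X$ has no short closed curves, we determine the number of these homotopy classes up to a polynomial factor for every punctured target, and up to a bounded factor for every closed target. The lower bounds come from an approximate converse of the Schwarz lemma, which is proved with a vector valued Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Two classical theorems say that a closed Riemann surface carries only finitely many holomorphic objects of a given type. De Franchis proved this for non-constant mappings to a closed surface of genus at least two. Parshin and Arakelov proved it for locally non-trivial families of curves, as conjectured by Shafarevich. Both results extend to punctured surfaces (see \cite{IS}, \cite{Mc}). On a surface of second kind, that is, one which is neither closed nor punctured, holomorphic objects can be deformed. The question is then how many homotopy classes contain one. J\"oricke \cite{Jo1} (see also \cite{Jo2}) gave effective bounds, which to our knowledge have not been improved. We recall them first.

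Throughout, $X$ is a connected open hyperbolic Riemann surface of genus $g$ with $m+1$ holes, and $n=2g+m\ge1$. Hyperbolic metrics have curvature $-1$. For $\gamma\in\pi_1(X)$ let $\ell(\gamma)$ be the infimum of the lengths of the curves in its free homotopy class. The covering annulus that belongs to $\gamma$ has extremal length $\lambda(\gamma)=\ell(\gamma)/\pi$. Fix free generators $e_1,\dots,e_n$ of $\pi_1(X)$. In \cite{Jo1} they come from a standard bouquet of circles, and $\lambda_j(X)$ is the largest value of $\lambda$ on primitive elements that are products of at most $j$ factors $e_k^{\pm1}$.

Let $Y$ be a hyperbolic Riemann surface of finite area. We call a mapping into $Y$ irreducible if it is not homotopic to a mapping into a disc or a once punctured disc in $Y$. Let $N(X,Y)$ be the number of irreducible homotopy classes of mappings $X\to Y$ that contain a holomorphic mapping, and put $N(X)=N(X,\C\setminus\{-1,1\})$. A $(\mathsf g,\mathsf m)$-bundle has closed fibers of genus $\mathsf g$ with $\mathsf m$ distinguished points. It is irreducible if its monodromy group preserves no system of disjoint essential curves.

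\medskip
\noindent{\bf Theorem A (J\"oricke).} {\it $N(X)\le 3\big(\frac32e^{24\pi\lambda_7(X)}\big)^n$.}

\medskip
\noindent{\bf Theorem B (J\"oricke).} {\it At most $\big(2\cdot15^6e^{36\pi\lambda_{10}(X)}\big)^n$ isotopy classes of irreducible $(1,1)$-bundles over $X$ contain a holomorphic bundle.}

\medskip
Our estimates use an invariant that involves only words of length at most two.

\begin{defn}
$\mu(X)$ is the largest of the numbers $\lambda(e_j)$ and $\frac12\lambda(e_je_k^{\pm1})$, $j\ne k$.
\end{defn}

\begin{thm}\label{t1}
{\rm(1)} For every $X$ and every choice of free generators
$$N(X)\le32\,\big(330\,e^{\pi\mu(X)}\big)^n .$$
If $n\ge2$, then $\mu(X)\le\frac16\lambda_7(X)$, and hence $N(X)\le32\big(330\,e^{\pi\lambda_7(X)/6}\big)^n$. For every $Y$ of finite area there is a constant $C_Y$ with $N(X,Y)\le(C_Ye^{\pi\mu(X)})^n$.

{\rm(2)} For each $n\ge2$ there is $c>0$ with the following properties. For all $g,m$ with $2g+m=n$ there are surfaces of this type with arbitrarily large $\mu(X)$ and $N(X)\ge c\,e^{n\pi\mu(X)}$. There are planar domains with arbitrarily large $\lambda_7(X)$ and $N(X)\ge c\,e^{(n-1)\pi\lambda_7(X)/6}$. In both cases the generators come from a standard bouquet.
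\end{thm}

Thus the exponent $n\pi\mu$ is optimal for every topological type with $n\ge2$, and $\frac16$ is the least number that can replace $24$ for all these types. Since $\mu\le\lambda_2$, the theorem also improves the exponent in the variants of Theorem A with $\lambda_3$ and $\lambda_4$ given in \cite{Jo1}.

Let $N_{\mathsf g,\mathsf m}(X)$ be the number of isotopy classes of irreducible $(\mathsf g,\mathsf m)$-bundles over $X$ that contain a holomorphic bundle, and put $\mathsf d=3\mathsf g-3+\mathsf m$.

\begin{thm}\label{t2}
{\rm(1)} $\frac16N(X)\le N_{1,1}(X)\le16\big(660\,e^{\pi\mu(X)}\big)^n$. In particular the exponent is optimal.

{\rm(2)} If $\mathsf d\ge1$, then $N_{\mathsf g,\mathsf m}(X)\le\big(Ce^{\mathsf d(2\mathsf d+1)\pi\mu(X)}\big)^n$, where $C$ depends only on $\mathsf g$ and $\mathsf m$.

{\rm(3)} The quadratic growth in $\mathsf d$ cannot be avoided. If $\mathsf g=0$, $\mathsf m\ge6$ is even and $n\ge3$, there are surfaces with arbitrarily large $\mu(X)$ and $N_{0,\mathsf m}(X)\ge\exp\big(\frac1{16}\mathsf d^2(n-2)\pi\mu(X)\big)$.
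\end{thm}

Theorem \ref{t1} describes the worst case for a given value of $\mu$. One would also like to know $N(X,Y)$ for each individual surface. Let $n\ge2$. The systole $s(X)$ is the infimum of $\ell(\gamma)$ over $\gamma\neq1$. Let $L(X)$ be the sum of $\ell$ over the $m+1$ loops around the holes, that is, the boundary length of the convex core.

By a graph we mean a finite connected graph whose vertices have valence at least three. A spine of $X$ is an embedded graph $G\subset X$ with piecewise smooth edges such that the inclusion is a homotopy equivalence. Each edge $\eps$ is given its hyperbolic length $l_\eps$, and $|G|$ is the total length.

\begin{defn}
Let $G$ be a graph with edge lengths and $Z\subset G$ a non-empty closed set. Let $D_v$ be the distance in $G$ from the vertex $v$ to $Z$, and $H_Z$ the set of closed edges that miss $Z$. Put
$$\Phi(G,Z)=|G|+\frac12\sum_{\eps=uv\in H_Z}(D_u+D_v-l_\eps)-\sum_vD_v,\qquad\Phi(G)=\sup_Z\Phi(G,Z).$$
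Let $\Phi(X)$ be the infimum of $\Phi(G)$ over the spines of $X$.
\end{defn}

One should think of $Z$ as the part of the spine that is mapped to the thick part of $Y$. The rest is pushed into the cusps, where short loops can wind many times.

\begin{thm}\label{t3}
Let $n\ge2$ and let $Y$ have finite area. There are constants $C$ and $s_0$, depending only on $n$ and $Y$, such that the following holds if $s(X)\ge s_0$.

{\rm(1)} If $Y$ is closed, then $C^{-1}e^{L(X)/2}\le N(X,Y)\le Ce^{L(X)/2}$.

{\rm(2)} If $Y$ has punctures, for instance if $Y=\C\setminus\{-1,1\}$, then
$$C^{-1}e^{\Phi(X)}\le N(X,Y)\le C\,(1+\Phi(X))^{2n-2}e^{\Phi(X)} .$$
Here $\Phi(X)\ge\frac12L(X)$, and $\Phi(X)\le\frac12L(X)+C$ if $n=2$. The upper bound for $N(X,Y)$ in {\rm(2)} holds for any value of the systole.
\end{thm}

The lower bounds need some hypothesis on $X$: every once punctured torus has $N(X)=0$ (\cite{Jo1}, Example 1). We now turn to the two families of surfaces studied in \cite{Jo1}.

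\medskip
\noindent{\bf Example 1.} For $\alpha\ge1$ let $T^{\alpha,\sigma}$ be the $\frac\sigma2$-neighbourhood of the image of the coordinate axes in $\C/(\Z+i\alpha\Z)$. Proposition 1 of \cite{Jo1} places $\log N(T^{\alpha,\sigma})$ between an unspecified multiple of $\alpha/\sigma$ and $48\pi(2\alpha+1)/\sigma$, up to additive constants.

\begin{prop}\label{p1}
For small $\sigma$, uniformly in $\alpha\ge1$,
$$\log N(T^{\alpha,\sigma})=\frac{\pi(\alpha+1)}\sigma+O\Big(\log\frac\alpha\sigma\Big).$$
\end{prop}

\noindent{\bf Example 2.} Let $S$ be a bouquet of $n\ge2$ circles in a Riemann surface with a smooth conformal metric. Suppose that the circles are smooth arcs from the base point to itself, with $2n$ distinct tangent rays there, and have lengths $l_1\ge\dots\ge l_n$. Let $S_\sigma$ be the $\sigma$-neighbourhood of $S$. For the bouquets of \cite{Jo1}, Proposition 2 there shows that $\sigma\log N(S_\sigma)$ stays between two positive constants.

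\begin{prop}\label{p2}
With $|S|=l_1+\dots+l_n$,
$$\lim_{\sigma\to0}\sigma\log N(S_\sigma)=\frac\pi2\max\Big\{|S|,\ \frac{|S|+(n-1)l_1}2\Big\}.$$
\end{prop}

J\"oricke reads her bounds as a measure of the failure of Gromov's Oka principle, and asks what keeps a continuous mapping from being homotopic to a holomorphic one. The Schwarz lemma gives the necessary condition $\ell(f_*\gamma)\le\ell(\gamma)$ for all $\gamma$. This condition is not sufficient, even for orientation preserving homeomorphisms, by work of Masumoto and of Fortier Bourque (see \cite{FB}). We show that for large systole it is almost sufficient.

\begin{thm}\label{t4}
For each $n\ge2$ there is a constant $K$ with the following property. Let $s(X)\ge K$, let $Y$ be any hyperbolic Riemann surface, and let $f:X\to Y$ be continuous. If
$$\ell(f_*\gamma)\le\Big(1-\frac K{s(X)}\Big)\ell(\gamma)\qquad\text{for all }\gamma\in\pi_1(X),$$
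then $f$ is homotopic to a holomorphic mapping.
\end{thm}

Some questions remain open. We do not find the best exponent for bundles with $\mathsf d\ge2$, and the constant in Theorem \ref{t2}(2) is not explicit. We also do not determine the polynomial factor in Theorem \ref{t3}(2), or the growth for individual surfaces of small systole.

Several ideas are borrowed. The use of the Schwarz lemma and of short curves to bound monodromies is that of \cite{IS} and \cite{Mc}. Lemma \ref{l1} is an explicit planar form of an inequality of Breuillard and Fujiwara \cite{BF}. Erlandsson and Souto \cite{ES} count graphs in closed surfaces by volumes and by lattice points in sectors, and Proposition \ref{p4} follows this strategy while adding the cusps. Carrier graphs of least length go back to White \cite{Wh}. Twisting a Pick matrix by unitary characters is an idea of Abrahamse \cite{Ab}. The main new ingredient is the construction of holomorphic mappings in Proposition \ref{p3}.

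\section{Preliminaries on lengths, lattices, and spines}

We write $X=\D/\Pi$ and $Y=\Hy/\Gamma$, and identify the disc $\D$ with the upper half-plane $\Hy$ when convenient. Homotopy classes of mappings $X\to Y$ correspond to conjugacy classes of homomorphisms $\rho:\Pi\to\Gamma$. A class contains a holomorphic mapping if and only if there is a holomorphic $F:\D\to\Hy$ with $F\circ\gamma=\rho(\gamma)\circ F$ for all $\gamma$. A homomorphism into a lattice $\Gamma$ is called irreducible if its image is non-trivial and fixes no cusp. For mappings this agrees with the definition above.

\medskip
\noindent{\bf The choice of a base point.}

\begin{lemm}\label{l1}
There is $z_0\in\D$ such that $J=\max_jd(z_0,e_jz_0)$ satisfies $\cosh J\le5\cosh\pi\mu(X)$. If $n\ge2$, then $6\mu(X)\le\lambda_7(X)$.
\end{lemm}

\noindent{\bf Proof.} For $n=1$ take $z_0$ on the axis of $e_1$, or close to its fixed point if $e_1$ is parabolic. For $n\ge2$ the generators have no common fixed point on the circle, so $\max_jd(z,e_jz)$ attains a minimum $J$, say at $z_0=0$. Represent $e_j$ by $\left(\begin{smallmatrix}a_j&b_j\\\bar b_j&\bar a_j\end{smallmatrix}\right)\in SU(1,1)$ with $y_j=\im a_j\ge0$. Then
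$$\sinh^2\tfrac12d(z,e_jz)=\frac{|b_j+2iy_jz-\bar b_jz^2|^2}{(1-|z|^2)^2}=|b_j|^2+4y_j\re(iz\bar b_j)+O(|z|^2).$$
Consider the indices with $|b_j|=\sinh\frac J2$. If $y_j=0$ for one of them, then $J=\ell(e_j)\le\pi\mu$. Otherwise minimality forces $0$ to lie in the convex hull of these $b_j$. Two of them, $b_j$ and $b_k$, then make an angle of at least $\frac{2\pi}3$, and
$$\tfrac12\tr(e_je_k^{-1})-\tfrac12\tr(e_je_k)=2y_jy_k-2\re(b_j\bar b_k)\ge\sinh^2\tfrac J2 .$$
Both half traces have modulus at most $\cosh\pi\mu$. Hence $\cosh J\le1+4\cosh\pi\mu$.

For $u,v\in\Pi$ we have $\tr(uv)+\tr(uv^{-1})=\tr u\,\tr v$ and $|\tr v|\ge2$. So $\ell(uv)\ge\ell(u)$ or $\ell(uv^{-1})\ge\ell(u)$. Apply this to $(u,v)=(e_j^6,e_k)$ and to $(u,v)=((e_je_k^{\pm1})^3,e_j)$, with $j\ne k$. In each case $uv^{\pm1}$ belongs to a free basis and has at most seven letters. This gives the second claim. \hfill$\Box$

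\medskip
\noindent{\bf Labellings.} Let $G$ be a graph, or a single loop, with vertex set $V$ and edge lengths $l_\eps$. We write $G_t$ for the same graph with lengths $l_\eps+t$. A labelling $A$ assigns to each oriented edge $\eps$ an element $A_\eps\in\Gamma$, with $A_{\bar\eps}=A_\eps^{-1}$ for the reversed edge. The group $\Gamma^V$ acts by $(hA)_\eps=h_uA_\eps h_v^{-1}$, where $\eps$ runs from $u$ to $v$. By multiplying labels along closed paths one identifies the orbits with the conjugacy classes of homomorphisms $\pi_1(G)\to\Gamma$.

For $w\in\Hy^V$ put $d_\eps(A,w)=d(w_u,A_\eps w_v)$. A pair $(A,w)$ describes an equivariant mapping from the vertices of the universal covering tree of $G$ to $\Hy$. We call a class \emph{short on $G$} if $d_\eps(A,w)\le l_\eps$ for some such pair and all $\eps$. For a lattice $\Gamma$ let $M(G)$ be the number of irreducible classes that are short on $G$. If a homotopy equivalence $G\to X$ takes each edge $\eps$ to a curve of length at most $l_\eps$, the Schwarz lemma gives
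\begin{equation}\label{schwarz}
N(X,Y)\le M(G).
\end{equation}

\begin{lemm}\label{l2}
Let $\Gamma$ be a lattice with fundamental domain $\mathcal F$. Suppose that its finite subgroups have order at most $o$ and that its hyperbolic elements have translation length greater than $2r$. Then
$$M(G)\le\frac o{(\pi r^2)^{|V|}}\int_{\mathcal F^V}\#\{A\text{ irreducible}:\ d_\eps(A,w)\le l_\eps+2r\text{ for all }\eps\}\,dw .$$
\end{lemm}

\noindent{\bf Proof.} The orbit of $A$ contributes to the integral the volume of the set $\{w:d_\eps(A,w)\le l_\eps+2r\text{ for all }\eps\}$ modulo the stabilizer of $A$. For a short class this set contains a product of discs of radius $r$. The stabilizer is the centralizer of the monodromy group. By irreducibility it is finite or generated by a hyperbolic element. So the projection of the product of discs to the quotient is at most $o$-to-one. \hfill$\Box$

\medskip
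\noindent{\bf Lattice points.} Let $\Gamma$ be a torsion free lattice. Choose an invariant family of disjoint open horoballs, one at each parabolic fixed point. The depth $D(x)$ is the distance from $x$ to the complement of their union. It is invariant and $1$-Lipschitz, and it vanishes identically if $Y$ is closed. If $x$ and $y$ do not lie in a common horoball, then $d(x,y)\ge D(x)+D(y)$.

\begin{lemm}\label{l3}
For $t\ge0$, the number of $\gamma\in\Gamma$ with $d(x,\gamma y)\le t$ is at most
$$C_Y\max\{e^t,\ e^{(t+D(x)+D(y))/2}\}.$$
\end{lemm}

\noindent{\bf Proof.} If $D(x)=0$, the points $\gamma^{-1}x$ are uniformly separated, and comparison of areas gives the bound $Ce^t$. Otherwise normalize the horoball of $x$ to be $\{\im z>1\}$, with $x=ie^{D(x)}$. The elements $\gamma$ with $\gamma y$ in this horoball form at most one coset of the group of translations in $\Gamma$. They satisfy $\im\gamma y=e^{D(y)}$, and $d(x,\gamma y)\le t$ implies $|\re\gamma y|\le Ce^{(t+D(x)+D(y))/2}$. This gives the second term.

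For any other $\gamma$, the segment from $x$ to $\gamma y$ passes within distance $1$ of a point $x_k=k+i$, $k\in\Z$. Then $d(x_k,\gamma y)\le t+2-d(x,x_k)$. By the first case the number of these $\gamma$ is at most
$$Ce^t\sum_ke^{-d(x,x_k)}\le Ce^t\sum_k\frac{2e^{D(x)}}{k^2+e^{2D(x)}}\le C'e^t .\eqno\Box$$

The following is a consequence of the equidistribution theorem in \cite{Ro} (Th\'eor\`eme 4.1.1).

\medskip
\noindent{\bf Theorem C.} {\it Let $\Gamma$ be a lattice, and let $U,U'$ be open subsets of $\Hy\cup\partial\Hy$ that meet $\partial\Hy$. There is $c>0$ such that, for all large $t$, at least $ce^t$ elements $\gamma\in\Gamma$ satisfy $d(i,\gamma i)\le t$, $\gamma i\in U$ and $\gamma^{-1}i\in U'$.}

\medskip
\noindent{\bf The function $\Phi$.} A graph of rank $n$ has at most $2n-2$ vertices, at most $3n-3$ edges, and valences at most $2n$. Taking $Z=G$ shows that $\Phi(G)\ge|G|$. If we identify $G$ with $G_t$ by rescaling the edges, each $D_v$ changes by at most $3n|t|$. Hence
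\begin{equation}\label{lip}
|\Phi(G_t)-\Phi(G)|\le C_n|t| .
\end{equation}

The vertices outside $Z$ and the edges in $H_Z$ form a subcomplex, whose components we call \emph{clusters}. The difference $\Phi(G,Z)-|G|$ is a sum of contributions of the clusters. Adding a cluster to $Z$ deletes its contribution and leaves the others unchanged. Note that $\frac12(D_u+D_v-l_\eps)\le\min\{D_u,D_v\}$ for each edge. In a cluster of rank at most one the edges can be assigned injectively to endpoints, so its contribution is not positive. Therefore \emph{it suffices to consider sets $Z$ all of whose clusters have rank at least two.} For $n=2$ there are no such clusters, and $\Phi(G)=|G|$.

For a bouquet with loops $l_1\ge\dots\ge l_n$ the vertex has distance $D\le l_1/2$ from $Z$, and $\Phi(G,Z)\le|G|-D+\sum_j\max\{0,D-l_j/2\}$. This bound is convex in $D$. It is attained when $Z$ is the vertex and when $Z$ is the midpoint of the longest loop. So for a bouquet
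\begin{equation}\label{bouquet}
\Phi(G)=\max\big\{|G|,\ \tfrac12(|G|+(n-1)l_1)\big\}.
\end{equation}

\noindent{\bf Straight spines.} Put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. We fix a hyperbolicity constant $\delta>0$ of the plane with two properties. First, $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$. Second, the points of $[o,x]$ and $[o,y]$ at a common distance $t\le(x|y)_o$ from $o$ are at most $\delta$ apart.

A \emph{carrier} is a homotopy equivalence from a graph $G$ to $X$ that is geodesic on the edges. It lifts to the universal covering tree $T$ of $G$, and we write $z_v\in\D$ for the image of a vertex $v$ of $T$. The carrier is \emph{$\beta$-straight} if all edges are longer than $4\beta$ and $(z_u|z_{u'})_{z_v}\le\beta-\delta$ for any two neighbours $u\ne u'$ of any vertex $v$.

\begin{lemm}\label{l4}
For a $\beta$-straight carrier, and vertices $u,v$ of $T$ joined by a path of $k\ge1$ edges and of length $l$,
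\begin{equation}\label{straight}
d(z_u,z_v)\ge l-2\beta(k-1).
\end{equation}
The carrier is a spine, and $2|G|\le L(X)+12n\beta$. Every spine satisfies $2|G|\ge L(X)$.
\end{lemm}

\noindent{\bf Proof.} Let $x_0,\dots,x_k$ be the images of the vertices of the path. We claim that $(x_0|x_{j+1})_{x_j}\le\beta$ for all $j$, which gives \eqref{straight}. The claim is trivial for $j=0$. If it holds for $j-1$, then $(x_0|x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_0|x_j)_{x_{j-1}}>\beta$. Since $(x_{j-1}|x_{j+1})_{x_j}\le\beta-\delta$, the first property of $\delta$ gives the claim for $j$.

Adjacent edges of $T$ do not overlap, by the bound on the products. For $k\ge3$ the right side of \eqref{straight} exceeds the sum of the lengths of the first and the last edge, so these edges are disjoint. Thus $G$ is embedded.

For any spine the loops around the holes are represented by cyclically reduced paths, which together cover each edge twice. This gives $2|G|\ge L(X)$. Applying \eqref{straight} to powers of these paths gives the other inequality. \hfill$\Box$

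\medskip
Straight spines can be prescribed. Let $G$ be a graph of rank $n$ with edge lengths and with a cyclic order at each vertex. Draw $T$ in $\D$ with geodesic edges of the given lengths, and with equal angles in the given order at each vertex. Then $\pi_1(G)$ acts by automorphisms of $\D$. The angles are at least $\pi/n$, so the products $(z_u|z_{u'})_{z_v}$ are bounded in terms of $n$. If the edges are long enough, the proof of \eqref{straight} applies with some $\beta=\beta(n)$ and shows that the action is faithful and discrete. We call the quotient the \emph{model surface} of $G$. It has $G$ as a $\beta(n)$-straight spine.

\begin{lemm}\label{l5}
For $n\ge2$ and $R\ge0$ there are $s_0$ and $\beta_0$ such that every $X$ with $s(X)\ge s_0$ has a $\beta$-straight spine with $\beta\le\beta_0$ whose edges are longer than $4\beta+R$.
\end{lemm}

\noindent{\bf Proof.} Put $b_{2n-2}=0$ and define, by descending induction,
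$$\beta_k=b_k+2+2\delta,\qquad b_{k-1}=1+2n(4\beta_k+R).$$
Let $\beta_0=\beta_1$ and $s_0=4\beta_1+R+1$. To a carrier $G$ with $k$ vertices assign the cost $|G|+b_1+\dots+b_{k-1}$. Choose a carrier whose cost exceeds the infimum by less than $1$. We show that it works with $\beta=\beta_k$.

Loops of $G$ have length at least $s_0$. Contracting any other edge, of length $l$, removes a vertex and increases $|G|$ by at most $2nl$. Hence $2nl>b_{k-1}-1$, that is, $l>4\beta_k+R$.

Suppose that a product at a vertex exceeds $t=\beta_k-\delta$. The points at distance $t$ on the two half-edges concerned are at most $\delta$ apart. Fold the two initial segments into one, erase the old vertex if its valence drops to two, and straighten the edges. The length decreases by at least $t-\delta=b_k+2$, and at most one vertex is added. So the cost drops by at least $2$, which is impossible. \hfill$\Box$

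\section{Holomorphic mappings into hyperbolic surfaces}

The theorems on mappings rest on two propositions. The first shows that a class which is short with a fixed margin on each edge contains a holomorphic mapping. The second counts short classes.

\begin{prop}\label{p3}
Let $G$ be a $\beta$-straight spine of $X$ with valences at most $\nu$, and put $\kappa=2\beta+2\log(128\nu)$. Let $\rho:\Pi\to\operatorname{Aut}\D$ be a homomorphism. Suppose that there are points $w_v\in\D$, indexed by the vertices of $T$, with $w_{\gamma v}=\rho(\gamma)w_v$ and
$$d(w_u,w_v)\le l_\eps-\kappa\qquad\text{for each edge }\eps=uv.$$
Then there is a holomorphic $F:\D\to\D$ with $F\circ\gamma=\rho(\gamma)\circ F$ for all $\gamma\in\Pi$.
\end{prop}

\begin{prop}\label{p4}
Let $Y$ have finite area and let $n\ge2$. There are $C$ and $R$, depending only on $n$ and $Y$, such that for every graph $G$ of rank $n$ with edge lengths
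$$M(G)\le Ce^{|G|}\quad\text{if $Y$ is closed},\qquad M(G)\le C(1+|G|)^{2n-2}e^{\Phi(G)}\quad\text{otherwise}.$$
If all edges are longer than $R$, then $M(G)\ge C^{-1}e^{|G|}$ in the first case and $M(G)\ge C^{-1}e^{\Phi(G)}$ in the second.
\end{prop}

We derive Theorems \ref{t3}, \ref{t1} and \ref{t4} before proving the propositions.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Let $G$ be a $\beta$-straight spine with $\beta\le\beta_0$ whose edges are longer than $\kappa+R$, where $\nu=2n$. The two propositions and \eqref{lip} give
\begin{equation}\label{lower}
N(X,Y)\ge M(G_{-\kappa})\ge c\,e^{\Phi(G)},\qquad c=c(n,Y,\beta_0)>0,
\end{equation}
with $|G|$ in place of $\Phi(G)$ if $Y$ is closed. By Lemma \ref{l5} such a spine exists when $s(X)$ is large, and by Lemma \ref{l4} it has $|G|=\frac12L(X)+O(1)$. The upper bounds follow from \eqref{schwarz} and Proposition \ref{p4}. We apply them to this spine in case (1), and to all spines in case (2). The statements on $\Phi(X)$ follow from Lemma \ref{l4}, because $\Phi(G)\ge|G|$, with equality for $n=2$. \hfill$\Box$

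\medskip
\noindent{\bf Proof of Theorem \ref{t1}.}

\noindent{\bf 1. The upper bounds.} By Lemma \ref{l1}, inequality \eqref{schwarz} applies to the bouquet $G$ of $n$ loops of length $J$, and $2\cosh J\le10e^{\pi\mu}$. Use Lemma \ref{l2}. If an irreducible tuple moves $w$ by at most $J+2r$, then one of its members does not preserve a horoball containing $w$. Hence $2D(w)\le J+2r$, and Lemma \ref{l3} leaves at most $Ce^J$ choices for each label. This proves the bound for general $Y$.

For the explicit constants let $\Gamma$ be $PSL_2(\Z)$ or its subgroup $\Gamma(2)$, which uniformizes $\C\setminus\{-1,1\}$. We may take $r=\frac14$. Put $\tau^2=2\cosh(J+\frac12)$, so that $2\le\tau^2\le16.5\,e^{\pi\mu}$. We count the elements $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $PSL_2(\Z)$ that move a point $w=x+iy$ by at most $J+\frac12$. After conjugation $w$ lies in the standard fundamental domain, so $y\ge\frac{\sqrt3}2$.

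Conjugating $A$ by $z\mapsto yz+x$ gives a matrix of Euclidean norm at most $\tau$ with bottom row $(cy,cx+d)$. An irreducible tuple has a member with $c\ne0$. So we only need to consider points $w$ with $y\le\tau$. For given $(c,d)$ the possible top rows lie on a line at mutual distances at least $|cw+d|/y$. There are thus at most $1+2\tau y/|cw+d|$ of them. The number of pairs $(c,d)$ with $c\ge1$ and $|cw+d|\le t$ is zero for $t<y$, and is at most $\frac ty(2t+1)\le3.2\,t^2/y$ otherwise. By partial summation the number of elements $A$ is at most
$$(1+2\tau y)+\frac{3.2\,\tau^2}y+2\tau y\cdot\frac{6.4\,\tau}y\le20\tau^2\le330\,e^{\pi\mu}.$$
For $\Gamma(2)$ we have $o=1$ and area $2\pi$, and for $PSL_2(\Z)$ we have $o=3$ and area $\frac\pi3$. Lemma \ref{l2} gives
\begin{equation}\label{explicit}
M(G)\le32\,(330\,e^{\pi\mu})^n\ \text{ for }\Gamma(2),\qquad M(G)\le16\,(330\,e^{\pi\mu})^n\ \text{ for }PSL_2(\Z).
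\end{equation}
Together with Lemma \ref{l1} this proves (1).

\noindent{\bf 2. Optimality.} Let $X$ be the model surface of a standard bouquet of the given type whose loops have a large length $l$. Then $l-2\beta\le\pi\mu(X)\le l$, and \eqref{lower} gives $N(X)\ge ce^{nl}$.

Next let $G$ be the planar graph with $n-1$ unnested loops at a vertex $u$, one loop at a vertex $v$, and an edge of length $t$ from $u$ to $v$. All loops have the same length $a$, which is large and fixed, and $t\to\infty$. Let $X$ be the model surface. Contracting the edge $uv$ gives a standard bouquet. A cyclic word with at most seven letters is represented by a path that crosses this edge at most six times. So $\pi\lambda_7(X)\le6t+7a$, while $\lambda_7(X)\to\infty$ by \eqref{straight}. For $Z=\{v\}$ we get $\Phi(G,Z)=(n-1)t+\frac12(n+1)a$. By \eqref{lower}, $N(X)\ge ce^{(n-1)t}$, which proves the second claim. \hfill$\Box$

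\medskip
For Theorem \ref{t4} we use the following result on the joint spectral radius, which combines \cite{BW} and \cite{RS}.

\medskip
\noindent{\bf Theorem D.} {\it Suppose that all products of matrices from a finite set have spectral radius at most $1$. Then for each $\eta>0$ there is a vector norm for which every matrix of the set has operator norm at most $1+\eta$.}

\medskip
\noindent{\bf Proof of Theorem \ref{t4}.} Take the spine $G$ of Lemma \ref{l5} with $R=2\log(256n)+1$, and let $\nu=2n$. Then $l'_\eps=l_\eps-\kappa-1$ is positive. Choose $K\ge s_0$ such that $K\ge(2n-2)(\kappa+1)$ for all $\beta\le\beta_0$.

Consider a cyclically reduced closed path with $k$ edges and length $l$, representing $\gamma$. Any $|V|$ consecutive edges of a reduced path contain an essential closed subpath. Applying this to the $|V|$-th power of our path gives $|V|\,l\ge k\,s(X)$. Hence
$$\ell(f_*\gamma)\le l-\frac{Kl}{s(X)}\le l-k(\kappa+1).$$
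So $\ell(f_*\gamma)$ is at most the $l'$-length of any closed path representing $\gamma$.

Take a labelling $A$ for $f$ and lift it to $SL_2(\R)$. Let $\R^2_v$, $v\in V$, be copies of $\R^2$. For an edge $\eps$ from $u$ to $v$ consider the operator on $\bigoplus\R^2_v$ that maps $\R^2_v$ to $\R^2_u$ by $e^{-l'_\eps/2}A_\eps$ and kills the other summands. A product of these operators is nilpotent unless the edges form a closed path. In that case its spectral radius is at most $1$, by the previous paragraph.

Apply Theorem D with $\eta=\frac1{10}$ and restrict the norm to the summands. By John's theorem each restriction is within a factor $\sqrt2$ of a Euclidean norm. Up to scale, this Euclidean norm is a point $w_v\in\Hy$. With respect to these norms
$$d_\eps(A,w)=\log\big(\|A_\eps\|\,\|A_\eps^{-1}\|\big)\le l'_\eps+\log\big(2(1+\eta)^2\big)\le l_\eps-\kappa .$$
Proposition \ref{p3} completes the proof. \hfill$\Box$

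\medskip
\noindent{\bf Proof of Proposition \ref{p3}.}

\noindent{\bf 1. The Pick matrix.} On $\C^2$ put $\langle a,b\rangle=a_0\bar b_0-a_1\bar b_1$. We identify $z\in\D$ with the positive line through $(1,z)$. Unit vectors $a,a'$ over $z,z'$ satisfy $|\langle a,a'\rangle|=\cosh\frac12d(z,z')$. Fix unit vectors $a_v$ over the points $z_v$. For unit vectors $b_v$ over the points $w_v$, to be chosen below, put
$$Q_{uv}=\frac{\langle b_u,b_v\rangle}{\langle a_v,a_u\rangle},\qquad\text{so that}\qquad|Q_{uv}|=\frac{\cosh\frac12d(w_u,w_v)}{\cosh\frac12d(z_u,z_v)} .$$
The matrix $Q$ is Hermitian with $Q_{vv}=1$. For an oriented edge $\eps$ from $u$ to $v$ write $Q_\eps=Q_{uv}$ and $q_\eps=|Q_\eps|$. By hypothesis $q_\eps\le2e^{-\kappa/2}$, that is, $4e^\beta q_\eps\le\frac1{16\nu}$.

Let $k=k(u,v)$ be the number of edges of the path from $u$ to $v$. Use \eqref{straight} in the denominator of $|Q_{uv}|$, and the inequality $\cosh(x+y)\le2\cosh x\cosh y$ in the numerator. This gives $|Q_{uv}|\le(4e^\beta)^{k-1}\prod q_\eps$, the product being taken along the path.

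Let $P(\eps)$ be the set of pairs $(u,v)$ whose path traverses $\eps$ in the positive direction, and $P'(\eps)$ the subset where $k\ge2$. At most $k\nu^{k-1}$ pairs in $P(\eps)$ have a given value of $k$. Therefore
\begin{equation}\label{dom}
\sum_{v\ne u}|Q_{uv}|\le\frac1{15},\qquad\sum_{P'(\eps)}(2k+1)|Q_{uv}|\le q_\eps\sum_{k\ge2}\frac{k(2k+1)}{16^{k-1}}<q_\eps .
\end{equation}

\noindent{\bf 2. The series.} Let $\theta_\eps=-\theta_{\bar\eps}$ be a $\Pi$-invariant family of angles. Since $T$ is a tree, we can choose the $b_v$ so that $Q_\eps=q_\eps e^{i\theta_\eps}$ for all edges. Then $Q_{uv}$ depends on $\theta$ only through the factor $\exp(i\sum\theta_\eps)$, the sum being taken along the path from $u$ to $v$. For positive vectors $\zeta$ put
$$S(\zeta)=\sum_v\frac{b_v}{\langle\zeta,a_v\rangle}\in\C^2 .$$
Fix a vertex $o$. Locally uniformly in $\zeta$, the term with index $v$ is $O(|Q_{ov}|)$. So the series converges absolutely and $S$ is holomorphic.

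Let $U,U'\in SU(1,1)$ represent $\gamma$ and $\rho(\gamma)$. Then $Ua_v=\chi_va_{\gamma v}$ and $U'b_v=\chi'_vb_{\gamma v}$ with unimodular factors, and
$$Q_{uv}=\chi_u\chi_u'\,\overline{\chi_v\chi'_v}\;Q_{\gamma u,\gamma v}.$$
For neighbours $Q_{uv}=Q_{\gamma u,\gamma v}$. Hence $\chi=\chi_v\chi_v'$ does not depend on $v$. It follows that $Q$ is $\Pi$-invariant and that $U'S(\zeta)=\chi S(U\zeta)$. If $S$ takes only positive values, then $F(z)=S_1(1,z)/S_0(1,z)$ is the required mapping. It remains to choose $\theta$ so that this is the case.

\noindent{\bf 3. The choice of the angles.} Let $W(\theta)$ be the sum of $\re Q_{uv}$ over the $\Pi$-orbits of unordered pairs of distinct vertices. By \eqref{dom} this is a $C^1$ function on a compact torus, which has one coordinate for each edge of $G$. Choose $\theta$ where $W$ is maximal.

The derivative of $W$ with respect to $\theta_\eps$ is $-\sum_{P(\eps)}\im Q_{uv}$. Indeed, each passage of a path through a translate of $\eps$ corresponds to exactly one pair of $P(\eps)$ in the orbit of that path, and $\im Q_{vu}=-\im Q_{uv}$. Moreover, replacing $\theta_\eps$ by $0$ cannot increase $W$. These two facts give, for every edge,
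\begin{equation}\label{crit}
\sum_{P(\eps)}\im Q_{uv}=0,\qquad\re Q_\eps\ge q_\eps-2\sum_{P'(\eps)}|Q_{uv}| .
\end{equation}

\noindent{\bf 4. Positivity.} Let $\zeta$ be a positive unit vector, and let $\zeta'\perp\zeta$ satisfy $\langle\zeta',\zeta'\rangle=-1$. Write $a_v=\alpha_v(\zeta+t_v\zeta')$. The $t_v\in\D$ are the images of the $z_v$ under an automorphism of $\D$. We have $\langle a_v,a_u\rangle=\alpha_v\bar\alpha_u(1-\bar t_ut_v)$ and $S(\zeta)=\sum b_v/\bar\alpha_v$. Hence
\begin{align*}
\langle S(\zeta),S(\zeta)\rangle&=\sum_{u,v}Q_{uv}(1-\bar t_ut_v)\\
&=\sum_u(1-|t_u|^2)\sum_v\re Q_{uv}+\sum_{\{u,v\}}\Big(\re Q_{uv}\,|t_u-t_v|^2+2\im Q_{uv}\,\im(\bar t_ut_v)\Big),
\end{align*}
where the last sum runs over unordered pairs of distinct vertices.

Let $\Delta_\eps$ be the increment of $t_v$ along $\eps$. The sum $\sum_v(1-|t_v|^2)=\sum_v|\alpha_v|^{-2}$ is finite, because $|\alpha_v|^{-1}=O(|Q_{ov}|)$. So is $\sum_\eps|\Delta_\eps|$, because the edges have bounded hyperbolic length. Together with \eqref{dom} this justifies all rearrangements in this step.

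For a path $u=v_0,\dots,v_k=v$ with increments $\Delta_1,\dots,\Delta_k$ we have $|t_u-t_v|^2\le k\sum|\Delta_j|^2$ and
$$\im(\bar t_ut_v)=\sum_j\im(\bar t_{v_{j-1}}t_{v_j})-\sum_{j'<j}\im(\bar\Delta_{j'}\Delta_j).$$
The last sum has modulus at most $\frac{k-1}2\sum|\Delta_j|^2$. Insert this identity and collect the terms $\im(\bar t_{v_{j-1}}t_{v_j})$ edge by edge. Their coefficients vanish by the first relation in \eqref{crit}. What remains gives
$$\langle S(\zeta),S(\zeta)\rangle\ge\frac{14}{15}\sum_u(1-|t_u|^2)+\sum_\eps|\Delta_\eps|^2\Big(\re Q_\eps-\sum_{P'(\eps)}(2k-1)|Q_{uv}|\Big),$$
where each edge of $T$ is taken once. The bracket is positive by \eqref{crit} and \eqref{dom}. So $S(\zeta)$ is a positive vector. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{p4}.}

\noindent{\bf 1. The upper bound.} For closed $Y$ it is immediate from Lemmas \ref{l2} and \ref{l3}. Let $Y$ have punctures. In this step $l_\eps$ denotes the lengths in $G_{2r}$. Let $w$ be a point where the integrand of Lemma \ref{l2} is not zero, and put $x_v=D(w_v)$. Then $|x_u-x_v|\le l_\eps$ for each edge $\eps=uv$.

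Let $H$ be the set of edges with $l_\eps<x_u+x_v$. For these edges $w_u$ and $A_\eps w_v$ lie in a common horoball. If $H$ contained all edges, the monodromy would preserve a horoball. So some edge is not in $H$. By Lemma \ref{l3} the integrand is at most $C\exp(\varphi(x)+\sum_vx_v)$, where
$$\varphi(x)=|G_{2r}|+\frac12\sum_{\eps=uv\in H}(x_u+x_v-l_\eps)-\sum_vx_v .$$

From each edge $uv\notin H$ remove half-open end segments of lengths $x_u$ and $x_v$, and let $Z$ be the union of the remaining closed segments. The endpoints of an edge in $H$ have positive depth, so $H_Z=H$. The distance $D_v$ from $v$ to $Z$ is at least $x_v$, with equality if $v$ lies on an edge outside $H$. At the other vertices the coefficient of $x_v$ in $\varphi$ is positive, since the valence is at least three. Hence $\varphi(x)\le\Phi(G_{2r},Z)$ and $x_v\le|G_{2r}|$.

The image of the area of $\mathcal F$ under the depth function is a point mass at $0$ plus a multiple of $e^{-x}dx$. So the integral is at most $C(1+|G_{2r}|)^{|V|}e^{\Phi(G_{2r})}$. Now use \eqref{lip}.

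\noindent{\bf 2. A family of short labellings.} Put $l'_\eps=l_\eps-R$, with $R$ large. If $Y$ is closed, let $Z=G_{-R}$. Otherwise choose $Z\subset G_{-R}$ with $\Phi(G_{-R},Z)\ge\Phi(G_{-R})-1$ such that every cluster contains a cycle. In that case normalize $\Gamma$ so that $p(z)=z+1$ generates the stabilizer of $\infty$. The distances $D_v$ are measured in $G_{-R}$. Put $w_v=ie^{D_v}$.

Choose pairwise disjoint closed intervals $I_\eps\subset(-\frac12,\frac12)$, one for each oriented edge. If $\gamma i$ and $\gamma^{-1}i$ are close enough to the midpoints of $I_\eps$ and $I_{\bar\eps}$, then
\begin{equation}\label{ping}
\gamma(\partial\Hy\setminus I_{\bar\eps})\subset I_\eps .
\end{equation}
By Theorem C, for large $R$ and $t\ge R-2$, at least $ce^t$ elements $\gamma$ satisfy \eqref{ping} and $d(i,\gamma i)\le t$. Note that \eqref{ping} is unchanged if $(\gamma,\eps)$ is replaced by $(\gamma^{-1},\bar\eps)$.

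An edge $\eps=uv\notin H_Z$ has $l'_\eps\ge D_u+D_v$. For such an edge we admit the labels
$$p^a\gamma p^b,\qquad|a|\le e^{D_u}-1,\quad|b|\le e^{D_v}-1,\quad d(i,\gamma i)\le l_\eps-D_u-D_v-2,$$
with $\gamma$ as in \eqref{ping}. At an endpoint in $Z$ the power of $p$ is absent. The label and its inverse take $\infty$ into $a+I_\eps$ and $-b+I_{\bar\eps}$, so the label determines $a$ and $b$. Thus there are at least $ce^{l_\eps}$ labels. They satisfy $d_\eps\le l_\eps$, because $d(w_u,p^ai)\le D_u+1$ and $d(i,p^bw_v)\le D_v+1$.

For an edge $\eps=uv\in H_Z$ we admit the labels $p^k$ with $|k|\le e^{(l'_\eps+D_u+D_v)/2}$. For them
$$\cosh d_\eps=\cosh(D_u-D_v)+\tfrac12k^2e^{-D_u-D_v}\le2\cosh l'_\eps,$$
so $d_\eps\le l'_\eps+2\le l_\eps$.

Fix a simple cycle in each cluster, and keep only the labellings whose product along each of these cycles is non-trivial. At least the fraction $(2/3)^{|V|}$ survives. We obtain a family $\mathcal A$ of labellings that are short on $G$, with
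\begin{equation}\label{size}
\#\mathcal A\ge c\,\exp\Big(\Phi(G_{-R},Z)+\sum_vD_v\Big).
\end{equation}

\noindent{\bf 3. Fixed points.} Let $\eps\notin H_Z$ be an oriented edge starting at $u$. Continue it without backtracking, in a way fixed once and for all, until the path reaches a vertex outside $Z$ or repeats an oriented edge. In the first case go on within the cluster, run around its chosen cycle, and return the same way. In the second case run around the closed subpath just found and return the same way. This defines a closed path based at $u$.

For $A\in\mathcal A$ the product of the labels along this path is parabolic in the first case. In the second case it is hyperbolic, by \eqref{ping}. Let $\xi_\eps(A)$ be its unique or attracting fixed point. Repeated use of \eqref{ping} shows that $\xi_\eps(A)\in a+I_\eps$, where $p^a$ is the left factor of $A_\eps$. Hence
\begin{equation}\label{xi}
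|\xi_\eps(A)|\le e^{D_u},\qquad\text{and}\qquad\xi_\eps(A)\in I_\eps\ \text{ if }u\in Z .
\end{equation}
If $A$ and $hA$ both belong to $\mathcal A$, then $\xi_\eps(hA)=h_u\xi_\eps(A)$.

Since $Z\neq\emptyset$, some edge $\eps=uv$ is not in $H_Z$. Consider the fixed points of non-trivial elements of the monodromy group at $u$. If $u\in Z$, they include a point in each of three disjoint intervals. If $u\notin Z$, they include $\infty$ and $\xi_\eps(A)$. So every $A\in\mathcal A$ is irreducible.

\noindent{\bf 4. The multiplicity.} Fix $A\in\mathcal A$ and suppose that $hA\in\mathcal A$. If $v\in Z$, no edge at $v$ belongs to $H_Z$. By \eqref{xi}, $h_v$ maps a triple of points in three fixed disjoint closed intervals to another such triple. So $h_v$ lies in a fixed compact set, and there are boundedly many choices for it.

If $v\notin Z$, then $h_v$ conjugates a non-trivial power of $p$ to a power of $p$. So $h_v=p^{m_v}$. If $v$ lies on an edge outside $H_Z$, then \eqref{xi} gives $|m_v|\le2e^{D_v}$. Otherwise a shortest path from $v$ to $Z$ starts with an edge $\eps=vu\in H_Z$, and $D_v=D_u+l'_\eps$. The exponents of the labels of this edge in $A$ and in $hA$ have modulus at most $e^{D_v}$, and they differ by $m_v-m_u$. Induction along the path gives $|m_v|\le2|V|e^{D_v}$.

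Thus each orbit contains at most $C\exp\sum D_v$ members of $\mathcal A$. The lower bounds now follow from \eqref{size} and \eqref{lip}. \hfill$\Box$

\section{Holomorphic $(\mathsf g,\mathsf m)$-bundles}

Isotopy classes of $(\mathsf g,\mathsf m)$-bundles over $X$ correspond to conjugacy classes of homomorphisms $\rho$ from $\Pi$ to the mapping class group $\operatorname{Mod}(\mathsf g,\mathsf m)$ (\cite{Jo1}, Theorem G). A holomorphic bundle gives a $\rho$-equivariant holomorphic mapping $\Psi$ from $\D$ to the Teichm\"uller space $\mathcal T$. Let $d_{\mathcal T}$ be the Teichm\"uller distance, half the logarithm of the least dilatation. By Royden's theorem $d_{\mathcal T}(\Psi(z),\Psi(z'))\le\frac12d(z,z')$. By Wolpert's inequality, hyperbolic lengths at two points of $\mathcal T$ differ by a factor of at most $e^{2d_{\mathcal T}}$. For both facts see \cite{Mc}. We need two further results.

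\medskip
\noindent{\bf Theorem E (Minsky \cite{Mi}).} {\it Let $\eta>0$ be small. Consider two points of $\mathcal T$ at which the curves $c_j$ of a multicurve have lengths $\ell_j,\ell_j'\le\eta$, and whose other Fenchel--Nielsen coordinates agree. Their distance is at most $\frac12\max_j|\log(\ell_j/\ell_j')|+C$, where $C$ depends only on $\eta,\mathsf g,\mathsf m$.}

\medskip
\noindent{\bf Theorem F (Athreya, Bufetov, Eskin, Mirzakhani \cite{ABEM}).} {\it For fixed $\tau_0\in\mathcal T$, at most $Ce^{2\mathsf dt}$ mapping classes move $\tau_0$ by at most $t$.}

\medskip
For the formulation of Theorem F with distinguished points see \cite{DM}, Theorem 1.1.

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}

\noindent{\bf 1. Torus bundles.} Here $\mathcal T=\Hy$, the mapping class group is $SL_2(\Z)$, and a bundle is irreducible if and only if its monodromy fixes no cusp. A homomorphism to $PSL_2(\Z)$ has $2^n$ lifts, so the upper bound follows from \eqref{explicit}. For the lower bound pull back the Legendre family by holomorphic mappings to the thrice punctured sphere. At most six conjugacy classes of homomorphisms to $\Gamma(2)$ become conjugate in $PSL_2(\Z)$.

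\noindent{\bf 2. Arbitrary fibers.} Take $z_0$ and $J$ from Lemma \ref{l1} and put $\tau=\Psi(z_0)$. Each $\rho(e_j)$ moves $\tau$ by at most $J/2$. Fix $\eta$ so small that Theorem E applies and that simple geodesics shorter than $\eta$ belong to every Bers pants decomposition. Let $\ell_1\le\dots\le\ell_k$, $k\le\mathsf d$, be the lengths of these geodesics at $\tau$, and put $\ell_{k+1}=\eta$.

If $\ell_{j+1}>e^J\ell_j$ for some $j$, then Wolpert's inequality shows that all generators permute the first $j$ curves. This contradicts irreducibility. Hence $\ell_1\ge\eta e^{-\mathsf dJ}$.

In the Fenchel--Nielsen coordinates of a Bers decomposition increase the lengths $\ell_1,\dots,\ell_k$ to $\eta$. By Theorem E this moves $\tau$ by at most $\frac12\mathsf dJ+C$. The new point projects to a fixed compact subset of the moduli space. After conjugating $\rho$ we therefore have
$$d_{\mathcal T}(\tau_0,\rho(e_j)\tau_0)\le(\mathsf d+\tfrac12)J+C'$$
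for a fixed point $\tau_0$ and all $j$. Theorem F and the inequality $e^J\le10e^{\pi\mu}$ give (2).

\noindent{\bf 3.1. The lower bound. An auxiliary function.} Write $\mathsf m=2k+2$, so that $k\ge2$ and $\mathsf d=2k-1$. Let $X$ be the model surface of a bouquet $G$ whose loops have a large length $l$. Let $\hat X\to X$ be the $k$-fold cyclic covering that unwinds $e_1$ and to which the other generators lift. The lifted spine $\hat G$ is a cycle with vertices $v_j$, $j\in\Z/k$, with loops over $e_2,\dots,e_n$ at each vertex. It has the same constant $\kappa$ as $G$. Let $|j|$ be the distance from $j$ to $0$ in $\Z/k$.

Let $\Omega$ be a thin convex neighbourhood of $[0,1]$ whose closure contains no $k$-th root of unity except $1$. Uniformize $Y=\Omega\setminus\{0,1\}$ so that $p(z)=z+1$ corresponds to the puncture $1$. Let $U\subset Y$ be the image of a horoball at $\infty$, so small that $\omega U\cap\Omega=\emptyset$ for all $k$-th roots of unity $\omega\ne1$. Take a real base point $u_0<1$ with $[u_0,1)\subset U$.

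Label the loop over $e_2$ at $v_0$ by the loop that follows the segment from $u_0$, encircles $0$, and returns. For $h\ge3$ label the loop over $e_h$ at $v_j$ by $p^{m_{hj}}$, where
$$M_j\le m_{hj}\le2M_j,\qquad M_j=e^{|j|(l-\kappa)}\sinh\tfrac12(l-\kappa).$$
All other labels are trivial. For large $l$ the points $w_j=ie^{|j|(l-\kappa)}$ satisfy the hypothesis of Proposition \ref{p3}. We obtain a holomorphic $F:\hat X\to Y$ in this class.

For $j\ne0$ the translation $p^{m_{3j}}$ moves a lift of $F(v_j)$ by at most $l$. This lift therefore has imaginary part at least $M_j/(2\sinh\frac l2)\ge ce^l$. So, for large $l$, $F$ maps the $\frac34l$-neighbourhood of $v_j$ into $U$.

Let $X'\subset X$ be the $\frac l8$-neighbourhood of the convex core. By \eqref{straight} the reduced paths in $T$ are uniform quasi-geodesics, so the core and $G$ are at bounded Hausdorff distance. Thus each point of $X'$ is within $\frac34l$ of the vertex of $G$. It follows that $F$ maps all but at most one of its $k$ preimages into $U$. Moreover, the hyperbolic metric of $X'$ along $G$ is $1+o(1)$ times that of $X$. Hence $\pi\mu(X')=(1+o(1))\,l$.

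\noindent{\bf 3.2. The bundles.} Since $X$ is open, there is a holomorphic $\phi:X\to\C\setminus\{0\}$ with winding number $1$ along $e_1$ and $0$ along the other generators. Then $a=\phi^{1/k}$ is single valued on $\hat X$. In the sphere over $x\in X'$ distinguish $0$, $\infty$ and the points $a(\hat x)$ and $a(\hat x)F(\hat x)$, where $\hat x$ runs over the preimages of $x$. By the choice of $\Omega$ and $U$ these $2k+2$ points are distinct. We obtain a holomorphic $(0,\mathsf m)$-bundle over $X'$.

To find its monodromy, let $B\subset\hat G$ be the complement of $v_0$, of the loops at $v_0$ and of the two adjacent open half-edges of the cycle. Then $B$ is connected, $F(B)\subset U$, and $\hat G\setminus B$ projects injectively to $G$. Let $F_0:\hat G\to Y$ be the mapping that follows the labels, with value $u_0$ on the trivially labelled edges and with values in $U$ on the loops labelled by powers of $p$. Equivariant lifts of $F$ and $F_0$ take each component over $B$ into the same horoball, because the monodromy on $B$ is non-trivial. So the geodesic homotopy from $F$ to $F_0$ keeps $B$ in $U$, and the distinguished points stay distinct during the homotopy. We may also deform $\phi$ on $G$ into the mapping that runs along the unit circle on $e_1$ and equals $1$ elsewhere.

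Up to a common inversion, the monodromies are now as follows. Along $e_1$ we get the rotation by $2\pi/k$. Along $e_2$ we get the Dehn twist about the curve around $[0,u_0]$. Along $e_h$, $h\ge3$, we get the product of the $m_{hj}$-th powers of the twists about the curves around the segments $e^{2\pi ij/k}[u_0,1]$. An invariant system of curves would have to be disjoint from all these curves and from their rotations. But these curves fill the surface, since the corresponding segments form a tree through all finite distinguished points. So the bundle is irreducible.

The conjugacy class of the monodromy along $e_h$ determines the numbers $m_{hj}$ up to order. Hence
$$N_{0,\mathsf m}(X')\ge c\,\exp\Big((n-2)\,l\sum_j\big(|j|+\tfrac12\big)\Big),$$
with $c>0$ independent of $l$. The sum equals $\lfloor k^2/4\rfloor+k/2$, which exceeds $\mathsf d^2/16$. For large $l$ this proves (3). \hfill$\Box$

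\section{Thin neighbourhoods of bouquets}

We use the series law for extremal length in the following form. Suppose that $X$ consists of a disc and $n$ disjoint rectangular bands, whose long sides lie on the boundary of $X$. Let $\Lambda_j$ be the extremal length of the curves that run through the $j$-th band. If the cyclically reduced word for $\gamma$ passes $k_j$ times through this band, then
\begin{equation}\label{series}
\ell(\gamma)=\pi\lambda(\gamma)\ge\pi\sum_jk_j\Lambda_j .
\end{equation}
Indeed, the covering annulus of $\gamma$ contains $k_j$ lifts of the $j$-th band, all these lifts are disjoint, and each curve that goes around the annulus crosses all of them.

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.} The two circles of the bouquet are the core curves of flat annuli of width $\sigma$ in $T^{\alpha,\sigma}$. By the Schwarz lemma their hyperbolic lengths are at most $\pi\alpha/\sigma$ and $\pi/\sigma$. The upper bound follows from \eqref{schwarz} and Proposition \ref{p4}, since $\Phi(G)=|G|$ for $n=2$.

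The two bands have extremal lengths $\frac\alpha\sigma-1$ and $\frac1\sigma-1$, and the loop around the hole passes twice through each. By \eqref{series} the systole is at least $\pi(\frac1\sigma-1)$, and $\frac12L\ge\pi(\frac{\alpha+1}\sigma-2)$. Theorem \ref{t3} gives the lower bound. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{p2}.} For $t>0$ let $G(t)$ be the bouquet with loops of lengths $t\,\frac{\pi l_j}{2\sigma}$. By Proposition \ref{p4} and \eqref{bouquet}, $\sigma\log M(G(t))$ tends to $t$ times the asserted limit. It therefore suffices to show that, for each $\eta\in(0,\frac12)$ and all small $\sigma$,
$$M(G(1-2\eta))\le N(S_\sigma)\le M(G(1+\eta)).$$

Along $S$ the hyperbolic density of $S_\sigma$ is $O(1/\sigma)$, because $S_\sigma$ contains the disc of radius $\sigma$ about each point of $S$. Near a point of $S$ other than the base point, the surfaces $S_\sigma$ rescaled by $1/\sigma$ exhaust a strip of width $2$. So the density at such a point is at most $(1+o(1))\frac\pi{2\sigma}$. Integration along the circles and \eqref{schwarz} give the second inequality.

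Now remove a short fixed arc from both ends of each circle. Normal coordinates along the remaining arcs are $(1+o(1))$-quasiconformal. They give bands with $\Lambda_j\ge(1-\eta)\frac{l_j}{2\sigma}$, provided that the removed arcs are short enough and $\sigma$ is small. By \eqref{series} the systole tends to infinity, and every class that is short on $G(1-2\eta)$ satisfies $\ell(f_*\gamma)\le\frac{1-2\eta}{1-\eta}\,\ell(\gamma)$ for all $\gamma$. By Theorem \ref{t4} such a class contains a holomorphic mapping. This is the first inequality. \hfill$\Box$

\end{document}
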